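\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\title[A short proof of Almkvist's conjecture]{A short proof of Almkvist's unimodality conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the polynomial
$$
F_{r,n}(q)=\prod_{k=1}^{n}\frac{1-q^{rk}}{1-q^k},
$$
which enumerates partitions with parts at most $n$ and multiplicities less than $r$.
Almkvist conjectured that it is unimodal if $r$ is even or $n\ge11$.
The cases $r\le20$ are due to Hughes and Almkvist.
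Mao, Shi and Zhu recently settled all $r\ge21$ by a computer-assisted argument.
We give a short proof for all $r\ge21$ that can be checked by hand.
It uses one partial fraction expansion, for $n=5$, and one lower bound for a Fourier integral, valid for every $n\ge6$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A polynomial $a_0+a_1q+\cdots+a_dq^d$ is called \emph{unimodal} if its coefficients first weakly increase and then weakly decrease.
Many generating polynomials of partitions have this property.
The classical example is the Gaussian polynomial, which enumerates the partitions inside a rectangle and whose unimodality was proved by Sylvester~\cite{Syl78}.
Partitions inside other shapes are treated in~\cite{SZ15,Sta90}, and Stanley~\cite{Sta89} surveys unimodality in algebra, combinatorics and geometry.

Our subject is the generating polynomial
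$$
F_{r,n}(q)=\prod_{k=1}^{n}\bigl(1+q^k+\cdots+q^{(r-1)k}\bigr)
$$
of partitions in which no part exceeds $n$ and no part appears $r$ or more times.
For $r=2$, its unimodality has a Lie-theoretic proof by Hughes~\cite{Hug77}, a geometric proof by Stanley~\cite{Sta80}, and an analytic proof by Odlyzko and Richmond~\cite{OR82}.
Almkvist predicted the following for general $r$.

\begin{conjecture}[\cite{Alm85}]\label{con:main}
If $r$ is even, then $F_{r,n}(q)$ is unimodal for all $n\ge1$. If $r$ is odd, then it is unimodal for all $n\ge11$.
\end{conjecture}

The small values of $r$ have long been known.

\begin{theorem}[Hughes~\cite{Hug77} for $r=2$; Almkvist~\cite{Alm87,Alm89} for $r\ge3$]\label{thm:known}
Let $2\le r\le20$ and $n\ge1$. If $r$ is even or $n\ge11$, then $F_{r,n}(q)$ is unimodal.
\end{theorem}

Almkvist also treated $r=100,101$, and Abdallah and McDaniel~\cite{AM} studied the case $n=2$ in connection with Lefschetz properties.
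The whole conjecture was recently proved by Mao, Shi and Zhu~\cite{MSZ}.
Our aim is a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $n\ge1$. If $r$ is even or $n\ge11$, then $F_{r,n}(q)$ is unimodal.
\end{theorem}

Like~\cite{MSZ}, we quote Theorem~\ref{thm:known} for $r\le20$ and give a proof for $r\ge21$.
We also keep the general scheme of~\cite{OR82,Alm89,MSZ}: induction on $n$ reduces the problem to the coefficients near the middle, and their differences are estimated by a Fourier integral.
No result of~\cite{MSZ} is assumed.

The proof in~\cite{MSZ} depends on two computer programs.
The first constructs a quasi-polynomial for each $5\le n\le11$, with periods up to $27720$, and checks $56$ inequalities derived from them.
The second bounds an integral over $108$ subintervals, and is needed for $n\ge12$.
We avoid the first by expanding only $(1-q)F_{r,5}(q)$, as the sum of a smooth part and an oscillating part.
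The oscillations have periods $2,3,4,5$, so they largely cancel on multiplication by $1+q^7+\cdots+q^{7(r-1)}$.
As a result, this single expansion suffices up to $n=10$.
We avoid the second by applying Parseval's identity to two consecutive factors of $F_{r,n}(q)$, which gives a short uniform argument for $n\ge11$.
The numerical work that remains consists of a few constants and a table with five rows.

Section~\ref{sec:pre} contains the induction step and some elementary inequalities.
Section~\ref{sec:small} treats $n\le5$ and gives the expansion.
Section~\ref{sec:large} estimates the middle coefficients for $n\ge6$, and Section~\ref{sec:proof} carries out the induction.

\section{Preliminaries}\label{sec:pre}
Until Section~\ref{sec:proof}, we fix an integer $r\ge21$. Put
$$
G_k(q)=\frac{1-q^{rk}}{1-q^k},\qquad
D_k(u)=\frac{\sin rku}{\sin ku},\qquad
N_n(v)=\prod_{k=1}^n\sin kv,
$$
with $D_k$ extended by continuity, so that $|D_k|\le r$.
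The polynomial $F_{r,n}=G_1\cdots G_n$ is symmetric of degree $d_n=(r-1)n(n+1)/2$.
For a polynomial $P$, we write $[q^j]P$ for its coefficients and $\|P\|$ for their largest absolute value. Note that $\|PG_k\|\le r\|P\|$.

Call a real polynomial $P$ \emph{antisymmetric with center} $c\in\frac12\mathbb Z$ if $q^{2c}P(1/q)=-P(q)$.
For such $P$ and integers $m\equiv2c\pmod2$, define
$$
P\langle m\rangle=[q^{c-m/2}]P,\qquad
\widehat P(u)=\frac{e^{2icu}P(e^{-2iu})}{2i}=\sum_{m>0}P\langle m\rangle\sin mu.
$$
The functions $\sin mu$, for positive $m$ of a fixed parity, are orthogonal on $[0,\pi/2]$. Hence
\begin{equation}\label{eq:inv}
P\langle m\rangle=\frac4\pi\int_0^{\pi/2}\widehat P(u)\sin mu\,du.
\end{equation}
Multiplying $P$ by a power of $q$ changes neither $P\langle m\rangle$ nor $\widehat P$.
Multiplying $P$ by $G_k$ preserves antisymmetry and multiplies $\widehat P$ by $D_k$.

The polynomial $(1-q)F_{r,n}$ is antisymmetric with center $(d_n+1)/2$. We set
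$$
b_n(m)=\bigl((1-q)F_{r,n}\bigr)\langle m\rangle,
$$
where it is always understood that $m\equiv d_n+1\pmod 2$.
Thus $F_{r,n}$ is unimodal exactly when $b_n(m)\ge0$ for all $m>0$. By~\eqref{eq:inv},
\begin{equation}\label{eq:b}
b_n(m)=\frac4\pi\int_0^{\pi/2}\sin ru\,\sin mu\prod_{k=2}^nD_k(u)\,du.
\end{equation}

We use the familiar induction step in a form that does not require $F_{r,n-1}$ to be unimodal near its center. This will matter for odd $r$.

\begin{proposition}\label{prop:ind}
If $b_{n-1}(m)\ge0$ for all $m>n$, then $b_n(m)\ge0$ for all $m>rn$.
\end{proposition}
\begin{proof}
From $F_{r,n}=F_{r,n-1}G_n$ we get
$b_n(m)=\sum_{a=0}^{r-1}b_{n-1}\bigl(m-(r-1)n+2an\bigr)$.
If $m>rn$, every argument on the right exceeds $n$.
\end{proof}

Consecutive factors are paired in~\cite[Section~4.3]{MSZ} to obtain pointwise bounds. We need a bound in the mean as well.

\begin{lemma}\label{lem:pair}
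For $k\ge1$, let $X_k(u)=D_k(u)D_{k+1}(u)\sin u$. Then
$$
|X_k(u)|\le2r\qquad\text{and}\qquad\frac2\pi\int_0^{\pi/2}|X_k(u)|\,du\le\sqrt r.
$$
\end{lemma}
\begin{proof}
Since $1-q=(1-q^{k+1})-q(1-q^k)$, we have
$$
(1-q)G_kG_{k+1}=\bigl(G_k+q^{rk+1}G_{k+1}\bigr)-\bigl(qG_{k+1}+q^{r(k+1)}G_k\bigr).
$$
Each bracket is a sum of $2r$ distinct powers of $q$.
So this polynomial has at most $4r$ nonzero coefficients, all equal to $\pm1$.
Its modulus at $q=e^{2iu}$ is $2|X_k(u)|$, which gives the first bound.
Parseval's identity gives $\frac2\pi\int_0^{\pi/2}X_k^2\,du\le r$, and the second bound follows by the Cauchy--Schwarz inequality.
\end{proof}

Euler's product for the sine shows that
\begin{equation}\label{eq:euler}
\log\frac{\sin x}{x}=-\sum_{j\ge1}c_jx^{2j}\quad(|x|<\pi),\qquad\text{where } c_j>0,\ c_1=\tfrac16.
\end{equation}
In particular,
\begin{equation}\label{eq:gauss}
0<\frac{\sin kx}{k\sin x}\le e^{-(k^2-1)x^2/6}\qquad(k\ge1,\ 0<x<\pi/k).
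\end{equation}
The next inequality is Almkvist's~\cite[Lemma~2(C)]{Alm89}. We include a proof.

\begin{lemma}\label{lem:alm}
For all real $u$, we have $|D_k(u)|\le r^{\cos^2ku}$.
\end{lemma}
\begin{proof}
We may assume that $k=1$ and $0<u\le\pi/2$. Put $s=\sin^2u$.
If $u<\pi/r$, then \eqref{eq:gauss} gives $|D_1(u)|\le r^{1-s}$, because $(r^2-1)/6\ge\log r$.
Otherwise $4/r^2\le s\le1$. Since $|D_1(u)|\le s^{-1/2}$, it is enough to show that $\frac12\log s+(1-s)\log r\ge0$.
This function of $s$ is concave, vanishes at $s=1$, and equals $\log2-4r^{-2}\log r>0$ at $s=4/r^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $r\ge21$ and $n\le5$}\label{sec:small}

\subsection{The cases $n\le4$}
These follow from classical formulas for partitions with small parts.

\begin{proposition}\label{prop:four}
If $r$ is even and $n\le4$, then $F_{r,n}(q)$ is unimodal.
\end{proposition}
\begin{proof}
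Write $r=2s$. We must show that $B=[q^j](1-q)F_{r,n}$ is nonnegative for $0\le j\le d_n/2$.
This is clear for $n=1$. For $n=2$ it follows from
$(1-q)F_{r,2}=(1+q^2+\cdots+q^{r-2})(1-q^{2r})$.

Let $n\in\{3,4\}$. Then
$$
\prod_{k=2}^n\frac1{1-q^k}=(1+q^3)\sum_{a\ge0}p(a)q^{2a},
$$
where $p(a)$ counts the partitions of $a$ with parts in $\{1,3\}$ if $n=3$, and in $\{1,2,3\}$ if $n=4$.
Up to degree $d_n/2$, the product $\prod_{k=1}^n(1-q^{rk})$ agrees with $1-q^r-q^{2r}$. Therefore
$$
B=p(a)-p(a-s)-p(a-2s),
$$
where $a$ is whichever of $j/2$ and $(j-3)/2$ is an integer, and $p$ vanishes at negative arguments.
As $p$ is nondecreasing, we may assume that $a\ge2s$.

If $n=3$, then $a\le3s-2$ and $p(a)=\lfloor a/3\rfloor+1$. Hence
$$
B\ge\Bigl\lfloor\frac a3\Bigr\rfloor-\Bigl\lfloor\frac{2a-3s}3\Bigr\rfloor-1=s-1-\Bigl\lfloor\frac{a+1}3\Bigr\rfloor\ge0.
$$
If $n=4$, then $a\le5s-3$, and $p(a)$ is the integer nearest to $(a+3)^2/12$; see~\cite[Chapter~6]{AE04}.
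The squares modulo $12$ are $0,1,4,9$, so $-\frac13\le p(a)-(a+3)^2/12\le\frac14$ for all $a\ge0$. Hence
$$
B\ge\frac{(a+3-s)(5s-a-3)}{12}-\frac13-\frac14-\frac14>-1,
$$
and the integer $B$ is nonnegative.
\end{proof}

\subsection{A decomposition of $(1-q)F_{r,5}(q)$}
We have $q^7(1-q)F_{r,5}(q)=Z(q^r)C(q)$, where $C(q)=q^7/\prod_{k=2}^5(1-q^k)$ and
\begin{equation}\label{eq:Z}
\begin{split}
Z(q)&=\prod_{k=1}^5(1-q^k)=\sum_\ell z_\ell q^\ell\\
&=1-q-q^2+q^5+q^6+q^7-q^8-q^9-q^{10}+q^{13}+q^{14}-q^{15}.
\end{split}
\end{equation}
We separate the pole of $C$ at $q=1$ from the others, as in Sylvester's theory of waves~\cite{Syl57}.
In the variable $x=q+q^{-1}$,
$$
C=\frac1{(x-2)^2(x+2)(x+1)\,x\,(x^2+x-1)}.
$$
Partial fractions give $C=C_0+C_1$, where
\begin{align*}
C_0&=\frac1{120(x-2)^2}-\frac5{288(x-2)}=\frac{q^2}{120(1-q)^4}-\frac{5q}{288(1-q)^2},\\
C_1&=\frac1{32(x+2)}+\frac1{9(x+1)}-\frac1{8x}+\frac1{5(x^2+x-1)}\\
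&=\frac{q}{32(1+q)^2}+\frac{q-q^2}{9(1-q^3)}-\frac{q-q^3}{8(1-q^4)}+\frac{q^2-q^3}{5(1-q^5)}.
\end{align*}
Accordingly,
\begin{equation}\label{eq:UE}
q^7(1-q)F_{r,5}=U+E,\qquad U=Z(q^r)C_0,\quad E=Z(q^r)C_1.
\end{equation}
Both $U$ and $E$ are polynomials, since $\prod_{k=2}^5(1-q^k)$ divides $Z(q^r)$.
Both are antisymmetric with center $15r/2$, since $C_0$ and $C_1$ are invariant under $q\mapsto1/q$.

To describe their coefficients, put $t_+=\max(t,0)$ and
$$
L(t)=\sum_\ell z_\ell(t-\ell)_+^3,\qquad S_\pm(t)=\sum_\ell(\pm1)^\ell z_\ell(t-\ell)_+.
$$
Up to a constant factor, $L$ is the case $n=5$ of the leading term used in~\cite[Section~3.3]{MSZ}.
The functions $S_\pm$ are linear between consecutive integers, vanish outside $(0,15)$, and take the values
\begin{equation}\label{eq:S}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|rrrrrrrrrrrrrr}
t&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
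S_+&1&1&0&-1&-2&-2&-1&1&2&2&1&0&-1&-1\\
S_-&1&3&4&5&6&6&7&7&6&6&5&4&3&1
\end{array}
\end{equation}
Let $S=S_+$ if $r$ is even, and $S=S_-$ if $r$ is odd.
Let $\varepsilon(y)$ be the coefficient of $q^y$ in the sum of the last three terms of $C_1$.
Since $[q^y]C_0=y^3/720-3y/160$ for $y\ge0$, we obtain, for every integer $y$,
\begin{align}
[q^y]U&=\frac{r^3}{720}L(y/r)-\frac{3r}{160}S_+(y/r),\label{eq:U}\\
[q^y]E&=(-1)^{y-1}\frac r{32}S(y/r)+\sum_{0\le\ell\le y/r}z_\ell\,\varepsilon(y-r\ell).\label{eq:E}
\end{align}
The next lemma shows that multiplying $E$ by $G_7$ does not cost the usual factor~$r$.

\begin{lemma}\label{lem:E}
We have
$$
\|E\|\le\frac{7r}{32}+\frac{21}8\qquad\text{and}\qquad\|EG_7\|\le\frac{7r}{32}+4.
$$
If $r$ is even, then $\|E\|\le r/16+21/8$.
\end{lemma}
\begin{proof}
The sequence $\varepsilon$ is a sum of three sequences, of periods $3$, $4$ and $5$.
Each has just two nonzero terms in a period, namely $\pm\frac19$, $\pm\frac18$ and $\pm\frac15$ respectively.
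The periods are prime to $7$. So the sum of $\varepsilon$ over any finite progression of nonnegative integers with difference $7$ has absolute value at most
$$
\frac19+\frac18+\frac15<\frac7{16}.
$$
In particular, $|\varepsilon(y)|<7/16$.

To bound $\|E\|$, we may assume by antisymmetry that $y\le15r/2$.
Then at most six nonzero $z_\ell$ occur in~\eqref{eq:E}.
Both bounds on $\|E\|$ follow, because $|S_+|\le2$ and $|S_-|\le7$.

The center of $EG_7$ is less than $11r$, so to bound $\|EG_7\|$ we may assume that $y<11r$.
Now sum~\eqref{eq:E} over $y,y-7,\dots,y-7(r-1)$.
At most nine nonzero $z_\ell$ occur, so the terms involving $\varepsilon$ contribute at most $63/16<4$ in absolute value.
The other terms give $\pm\frac r{32}\sum_{a=0}^{r-1}(-1)^as_a$, where $s_a=S((y-7a)/r)$. We have
$$
2\sum_{a=0}^{r-1}(-1)^as_a=s_0+\sum_{a=0}^{r-2}(-1)^a(s_a-s_{a+1})+(-1)^{r-1}s_{r-1}.
$$
The absolute value of the right side is at most the total variation of $S$ on $\mathbb R$, which is $12$ or $14$ by~\eqref{eq:S}.
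So these terms contribute at most $7r/32$.
\end{proof}

\subsection{The case $n=5$}
This case starts the induction for both parities of $r$.

\begin{proposition}\label{prop:five}
We have $b_5(m)\ge0$ for all $m\ge2$. In particular, $F_{r,5}(q)$ is unimodal if $r$ is even.
\end{proposition}
\begin{proof}
By~\eqref{eq:UE}, $b_5(m)=[q^y](U+E)$ with $y=(15r-m)/2$. Put $t=y/r$.
If $t\le1$, then $b_5(m)=[q^y]C\ge0$. So let $1<t<15/2$.

Since $L''=6S_+$ and $L'(0)=0$, the values~\eqref{eq:S} show that $L$ is increasing on $[0,3]$ and concave on $[3,15/2]$.
Also $L(1)=1$, $L(7)=11$ and $L(15/2)=0$.
Hence $L(t)\ge1$ if $t\le7$, while $L(t)\ge22(15/2-t)=11m/r$ if $t\ge7$.
In both cases $rL(t)\ge21$.
As $S_+(t)\le1$, equation~\eqref{eq:U} and Lemma~\ref{lem:E} give
$$
b_5(m)\ge\frac{21r^2}{720}-\frac{3r}{160}-\frac{7r}{32}-\frac{21}8
\ge r\Bigl(\frac{441}{720}-\frac3{160}-\frac7{32}-\frac18\Bigr)=\frac r4.
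$$
Finally, if $r$ is even then $d_5$ is odd, so only even $m$ occur.
\end{proof}

\section{The middle coefficients for $r\ge21$ and $n\ge6$}\label{sec:large}
In view of Proposition~\ref{prop:ind}, we assume in this section that $n\ge6$ and $0<m\le rn$.
We cut the integral~\eqref{eq:inv} at $\pi/(2n)$, and call the two parts the main term and the tail. Define $K_n>0$ and $\gamma$ by
$$
K_n^2=\frac12\sum_{k=1}^nk^2=\frac{n(n+1)(2n+1)}{12},\qquad\gamma=\frac32-\frac{m^2}{r^2K_n^2}.
$$
The ratio $n^2/K_n^2$ decreases with $n$. It equals $72/91$ at $n=6$ and $11/23$ at $n=11$. Thus $K_n>n$, and
\begin{equation}\label{eq:gamma}
\gamma>0.7\ \text{ always},\qquad\gamma>1\ \text{ if }n\ge11,\qquad\gamma>1.49\ \text{ if }m\le7.
\end{equation}
Since $K_n^2/n^3$ also decreases,
\begin{equation}\label{eq:K}
K_{n+1}^3\le(1+1/n)^{9/2}K_n^3.
\end{equation}

\subsection{A lower bound for the main term}
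We allow some freedom in the integrand, so that one estimate serves for both ranges of $n$ below.

\begin{proposition}\label{prop:main}
Let $W$ be a continuous function on $(0,\pi/(2n)]$ such that
\begin{equation}\label{eq:W}
\frac1{u^{n-1}}\le n!\,W(u)\le\Bigl(\frac n{\sin nu}\Bigr)^{n-1}.
\end{equation}
Then
$$
\frac4\pi\int_0^{\pi/(2n)}N_n(ru)W(u)\sin mu\,du\ge\frac{\gamma\,m\,r^{n-3}}{K_n^3}.
$$
\end{proposition}
\begin{proof}
Write the left side as $I_1+I_2$, where $I_1$ comes from $u\le\pi/(rn)$ and $I_2$ from $u\ge\pi/(rn)$.

\smallskip
\noindent\textbf{Step 1: A lower bound for $I_1$.}
The integrand of $I_1$ is nonnegative, so we may restrict it to $u<\pi/(rK_n)$. Put $w=rK_nu$.
As $K_n>n$, we have $\sum_{k=1}^nk^{2j}\le2K_n^{2j}$ for all $j\ge1$. Hence \eqref{eq:W} and~\eqref{eq:euler} give
$$
N_n(ru)W(u)\ge r^nu\prod_{k=1}^n\frac{\sin rku}{rku}\ge r^nu\,\frac{\sin^2w}{w^2}.
$$
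Let $\mu=m/(rK_n)$. Using $\sin mu\ge mu(1-\mu^2w^2/6)$, we find that
\begin{equation}\label{eq:I1}
\frac{K_n^3I_1}{mr^{n-3}}\ge\frac4\pi\int_0^\pi\Bigl(1-\frac{\mu^2w^2}6\Bigr)\sin^2w\,dw
=2-\Bigl(\frac{\pi^2}9-\frac16\Bigr)\mu^2\ge2-\mu^2.
\end{equation}

\smallskip
\noindent\textbf{Step 2: An upper bound for $|I_2|$.}
By~\eqref{eq:Z}, the absolute values of the coefficients of $(1-q^6)Z(q)$ add up to $16$.
The modulus of this polynomial at $q=e^{2iv}$ is $64|N_6(v)|$, so $|N_n|\le|N_6|\le1/4$.
Put $\alpha=\pi/r$. The bound $|\sin mu|\le mu$ and the substitution $v=nu$ give
$$
|I_2|\le\frac{m\,n^{n-3}}{\pi\,n!}\int_\alpha^{\pi/2}\frac{v\,dv}{\sin^{n-1}v}.
$$
On $[\alpha,\pi/2]$ we have $\sin v\ge(v/\alpha)^{4/5}\sin\alpha$.
Indeed, $\log\sin v$ is a concave function of $\log v$ by~\eqref{eq:euler}, so only the endpoints need checking.
At $v=\alpha$ there is equality, and at $v=\pi/2$ the right side is at most $(\pi^5/(16r))^{1/5}<1$.
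It follows that the last integral is at most $5\alpha^2(\sin\alpha)^{1-n}/(4n-14)$.
Moreover, $r\sin\alpha\ge\pi-\pi^3/(6\cdot21^2)>25/8$. Therefore
\begin{equation}\label{eq:I2}
\frac{K_n^3|I_2|}{mr^{n-3}}\le T_n:=\frac{5\pi K_n^3\,n^{n-3}}{(4n-14)\,n!}\Bigl(\frac8{25}\Bigr)^{n-1}.
\end{equation}
From $K_6^3<307$ we get $T_6<0.49$. By~\eqref{eq:K} and $\frac{4n-14}{4n-10}\le\frac n{n+1}$,
$$
\frac{T_{n+1}}{T_n}\le\frac8{25}\Bigl(1+\frac1n\Bigr)^{n+1/2}\le\frac{8e}{25}\sqrt{\frac76}<1.
$$
So $T_n<1/2$ for all $n\ge6$, and the proposition follows from \eqref{eq:I1} and~\eqref{eq:I2}.
\end{proof}

To check~\eqref{eq:W}, we shall use the following consequence of the concavity of the sine:
\begin{equation}\label{eq:chord}
\frac1u\le\frac k{\sin ku}\le\frac n{\sin nu}\qquad\Bigl(1\le k\le n,\ 0<u\le\frac\pi{2n}\Bigr).
\end{equation}

\subsection{The cases $6\le n\le10$}
Here we apply Fourier inversion only to the smooth part of~\eqref{eq:UE}.

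\begin{proposition}\label{prop:mid}
Let $6\le n\le10$ and $0<m\le rn$. If $m\ge8$ or $r$ is even, then $b_n(m)>0$.
\end{proposition}
\begin{proof}
Put $R=G_6\cdots G_n$. By~\eqref{eq:UE},
$$
b_n(m)=(UR)\langle m\rangle+(ER)\langle m\rangle.
$$
The absolute value of the second term is at most $r\|E\|$ if $n=6$, and at most $r^{n-6}\|EG_7\|$ if $n\ge7$.

We evaluate the first term by~\eqref{eq:inv}. At $q=e^{-2iu}$ we have $x-2=-4\sin^2u$, so
$$
\widehat U(u)=N_5(ru)V(u),\qquad V(u)=\frac1{120\sin^4u}+\frac5{72\sin^2u}.
$$
Thus $\widehat{UR}(u)=N_n(ru)W(u)$ with $W(u)=V(u)/\prod_{k=6}^n\sin ku$.
For $0<u\le\pi/(2n)$,
$$
\frac1{u^4}\le120V(u)=\frac{1+\frac{25}3\sin^2u}{\sin^4u}\le\frac{e^{25u^2/3}}{\sin^4u}\le\Bigl(\frac n{\sin nu}\Bigr)^4,
$$
the last step by~\eqref{eq:gauss}.
Together with~\eqref{eq:chord}, this proves~\eqref{eq:W}. So the main term is at least $\gamma mr^{n-3}/K_n^3$.

For the tail, note that $|N_5|\le12/32$ by~\eqref{eq:Z}. With $\kappa=\cot(\pi/20)<20/\pi<6.4$, we get
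$$
\frac4\pi\int_{\pi/(2n)}^{\pi/2}|\widehat U|\,du\le\frac3{2\pi}\int_{\pi/20}^{\pi/2}V\,du=\frac3{2\pi}\cdot\frac{\kappa^3+28\kappa}{360}<\frac35.
$$
The remaining factor of the integrand is $D_6\cdots D_n\sin mu$.
For $n=6$, its absolute value is at most $r$.
For $n\ge7$, it is at most $2mr^{n-6}$, by $|\sin mu|\le m\sin u$ and the bound $|X_6|\le2r$ of Lemma~\ref{lem:pair}.

Combining these estimates, we see that $b_n(m)>0$ provided that
\begin{align}
\frac{\gamma mr^2}{K_6^3}&>\frac35+\|E\|&&\text{if }n=6,\label{eq:six}\\
m\Bigl(\frac{\gamma r^3}{K_n^3}-\frac65\Bigr)&>\|EG_7\|&&\text{if }7\le n\le10.\label{eq:seven}
\end{align}
Replace the norms by their bounds from Lemma~\ref{lem:E}, and $\gamma$ by its bound from~\eqref{eq:gamma}.
If one of the resulting inequalities holds, it continues to hold when $m$ or $r$ increases, as one sees on dividing by $r$.
It is therefore enough to test the least $r$ and $m$ in each case.
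When $r$ is even and $n\in\{6,9,10\}$, the degree $d_n$ is odd and so $m\ge2$.
The table lists the two sides of \eqref{eq:six} or~\eqref{eq:seven} after these replacements.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
Case&$n$&$r$&$m$&$\gamma>$&$K_n^3<$&Left $>$&Right $\le$\\
\midrule
$m\ge8$&$6$&$21$&$8$&$0.7$&$307$&$8$&$7.9$\\
&$7,8,9,10$&$21$&$8$&$0.7$&$2671$&$9.8$&$8.6$\\
\midrule
$r$ even, $m\le7$&$6$&$22$&$2$&$1.49$&$307$&$4.69$&$4.6$\\
&$7,8$&$22$&$1$&$1.49$&$1031$&$14$&$8.9$\\
&$9,10$&$22$&$2$&$1.49$&$2671$&$9.4$&$8.9$\\
\bottomrule
\end{tabular}
\end{center}
The required inequality holds in every row.
\end{proof}

\subsection{The cases $n\ge11$}
From this point on, the integral~\eqref{eq:b} can be estimated directly.

\begin{proposition}\label{prop:large}
If $n\ge11$ and $0<m\le rn$, then $b_n(m)>0$.
\end{proposition}
\begin{proof}
By~\eqref{eq:chord}, the function $W(u)=1/\prod_{k=2}^n\sin ku$ satisfies~\eqref{eq:W}.
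So Proposition~\ref{prop:main} and~\eqref{eq:gamma} show that the main term of~\eqref{eq:b} exceeds $mr^{n-3}/K_n^3$.
The tail is controlled by the following bound.

\begin{claim}\label{cl:cos}
For $\pi/(2n)\le u\le\pi/2$, we have $\sum_{k=2}^{n-2}\cos^2ku\le(5n-19)/8$.
\end{claim}
\noindent\textbf{Proof of Claim~\ref{cl:cos}.}
Put $M=2n-3\ge19$. Then
$$
\sum_{k=2}^{n-2}\cos^2ku=\frac n2-\frac94+h(u),\qquad h(u)=\frac{\sin Mu}{4\sin u}+\sin^2u,
$$
and we must show that $h(u)\le(M+1)/16$. Note that $(M+1)/16\ge5/4$.

If $u<\pi/M$, then $0<\pi-Mu\le3u<\pi/2$. Hence $\sin Mu\le\sin3u\le3\sin u$, and $h(u)\le\frac34+\sin^2u<1$.
If $\pi/M\le u\le2\pi/M$, then $\sin Mu\le0$ and $h(u)\le1$.
If $u\ge2\pi/M$, then $s=\sin u$ lies in $[4/M,1]$, and the convexity of $1/(4s)+s^2$ gives
$$
h(u)\le\max\Bigl(\frac M{16}+\frac{16}{M^2},\ \frac54\Bigr)\le\frac{M+1}{16},
$$
as claimed.

\smallskip
By the claim, Lemma~\ref{lem:alm} and $|\sin mu|\le m\sin u$, the integrand in the tail of~\eqref{eq:b} has absolute value at most $m\,r^{(5n-19)/8}|X_{n-1}(u)|$.
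By Lemma~\ref{lem:pair}, the tail is therefore at most $2m\,r^{5(n-3)/8}$ in absolute value.
It remains to check that
$$
2K_n^3<r^{3(n-3)/8}.
$$
For $n=11$ we have $K_{11}^2=253<16^2$, and $2\cdot16^3=8192<9261=21^3$.
When $n$ increases by $1$, the left side grows by a factor less than $2$, by~\eqref{eq:K}, while the right side grows by the factor $r^{3/8}>3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known}, we may assume that $r\ge21$.
Propositions~\ref{prop:four} and~\ref{prop:five} cover $n\le5$.
For $n\ge6$, we show by induction that
\begin{equation}\label{eq:final}
b_n(m)\ge0\quad\text{for all }m\ge8,\ \text{and for all }m>0\text{ if $r$ is even or }n\ge11.
\end{equation}
First, $b_{n-1}(m)\ge0$ for all $m>n$. This follows from Proposition~\ref{prop:five} if $n=6$, and from the induction hypothesis if $n\ge7$.
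Proposition~\ref{prop:ind} then gives $b_n(m)\ge0$ for $m>rn$.
The values $m\le rn$ in~\eqref{eq:final} are covered by Proposition~\ref{prop:mid} if $n\le10$, and by Proposition~\ref{prop:large} if $n\ge11$.
This establishes~\eqref{eq:final}, whose second part says that $F_{r,n}(q)$ is unimodal if $r$ is even or $n\ge11$.
\end{proof}

\end{document}
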